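\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\wh}{\widehat}

\title{Random Interactions of Charges with the Environment and the\\
Long-Time Emergence of Classical Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kryukov recently proposed that a quantum field appears classical because the
environment localizes the particles that probe it. His derivation treats
prescribed sources and localized field states, and assumes the localization of
the particles. We prove a quantitative form of the proposal for the fully
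coupled quantum system. Extended charges interact with the quantized
electromagnetic field, and a weak random force of strength $D$ acts on the
charges alone. For every initial state with a bounded sixth energy moment, the
positions recorded with resolution $\delta$ up to time $T$ have the statistics
of the Newton--Maxwell equations with the same random force. The error in total
variation is at most $CT(\sqrt\hbar+\hbar/D+\hbar/\delta^2)$. With
$D=\delta^2=\sqrt\hbar$ the result reaches times of order $\hbar^{-1/2}$, up to
a logarithm, whereas the known bound for isolated charges reaches times of order
$\sqrt{\log(1/\hbar)}$. The constants do not depend on the number of field
modes, and a similar result holds for scalar fields. We also estimate how long
a localized equivalence class acts as a single classical field, and show by an
example that $D$ and $\delta^2$ of order $\hbar$ do not suffice.
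\end{abstract}

\section{Introduction}

What an experiment on the electromagnetic field records is the motion of
charges. The field deserves to be called classical if these records have the
statistics predicted by Maxwell's equations and the Lorentz force. This can
happen even when the state of the field is far from any classical
configuration.

Kryukov \cite{K} proposed that it happens because the environment keeps
macroscopic charges localized. He represents classical fields by equivalence
classes of localized field states and obtains the Klein--Gordon and Maxwell
equations as the tangent part of the Schr\"odinger flow. That derivation is
exact for quadratic Hamiltonians with prescribed sources. When the sources are
quantum particles the Hamiltonian is no longer quadratic, and the corrections
are not estimated. Localization of the charges is supplied by a random-matrix
conjecture {\bf (RM)} \cite{K2}, and the Lorentz equation is integrated
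separately.

The corrections matter because unstable motion can amplify them. For isolated
charges, Jougla and Leopold \cite{JL} prove an error $Ce^{ct^2}\sqrt\hbar$ for
wave packets in a nearly coherent field. Decoherence is known to extend
classical behavior to times polynomial in $1/\hbar$
\cite{HRR1,HRR2,GZ,Li,Smith}. Those theorems concern finitely many degrees of
freedom, each of which is exposed to the environment.

The present paper obtains polynomial times when the environment acts only on
the charges and the field has infinitely many modes. No localization of the
initial state is assumed. The mechanism is that a small change of the classical
data can be hidden in the random force, so that the charges are back on their
original paths after one unit of time. The remaining disturbance of the field
is then a free wave, which cannot grow. The recorded statistics are therefore
insensitive to the quantum corrections, however unstable the motion is.

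We first describe the models and state the results. We then give the proofs,
apply the results to equivalence classes, and compare them with other
approaches.

\section{Quantum particles in a quantum field}

Let $x,p\in\R^d$ collect the positions and momenta of the particles, whose
masses are set to one. Units are macroscopic, so that $\hbar\le1$ is a small
dimensionless number. We begin with $n$ field modes of frequencies
$\omega_k>0$ and canonical variables $y=(q,\pi)\in\R^{2n}$. Put $z=(x,p,y)$ and
\[
\Omega=\operatorname{diag}(\omega,\omega),\qquad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
S_t=e^{tJ\Omega},\qquad H_f=\tfrac12\,y\cdot\Omega y .
\]
The free field flow $S_t$ is orthogonal. The particles couple to smeared
potentials $A_\mu=a_\mu(x)\cdot y$, where $a_\mu(x)\in\R^n\times\{0\}$ and
$\mu=0,\dots,d$. With $v_i=p_i-A_i$ for $1\le i\le d$, the Hamiltonian is
\begin{equation}\label{H}
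H=H_I+H_f,\qquad H_I=\tfrac12|v|^2-A_0+V(x).
\end{equation}
We also write $v_0=1$. We assume that for all multi-indices $\alpha$ and all
$s\ge-\frac12$,
\begin{equation}\label{hyp}
\sup_x|\partial^\alpha V(x)|\le C_\alpha,\qquad
\sup_x|\Omega^s\partial^\alpha a_\mu(x)|\le C_{\alpha,s}.
\end{equation}
Below, $C$ depends only on $d$ and on finitely many of these constants. In
particular, it does not depend on $n$.

The operator $\wh H$ is obtained by substituting $\wh z$ for $z$ and normal
ordering the field energy, $\wh H_f=\sum_k\hbar\omega_kc_k^\dagger c_k$. The
standard inequality
\begin{equation}\label{field}
\|(\zeta\cdot\wh y)\psi\|\le
C\,|(1+\Omega^{-1/2})\zeta|\;\|(1+\wh H_f)^{1/2}\psi\|
\end{equation}
allows us to fix $C_0$ such that
\[
K:=\wh H+C_0\ge1+\tfrac12|\wh v|^2+\tfrac12\wh H_f .
\]
This is a semibounded magnetic Schr\"odinger operator with smooth coefficients,
so all its powers are essentially self-adjoint on $C_c^\infty$ \cite{Chernoff}.

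To measure the field near the particles, define
\[
\mathcal S_x=\{J^i\Omega^j\partial^\alpha a_\mu(x):\ i,j\in\{0,1\},\
|\alpha|\le3,\ 0\le\mu\le d\},\qquad
|y|_x=\max_{\zeta\in\mathcal S_x}|\zeta\cdot y|.
\]
The effect on the particles of a wave that they emitted a time $t$ earlier is
measured by
\[
\kappa(t)=\sup_{x,x'}\max_{\zeta\in\mathcal S_x}|S_t\zeta|_{x'},
\qquad
G=1+\int_0^T\kappa(t)^2\,dt .
\]
By \eqref{hyp}, $\kappa\le C$, so $G\le CT$ for $T\ge1$.

\subsection{Scalar field}

Take $a_1=\dots=a_d=0$ and $A_0=-\lambda\sum_j\phi_W(x_j)$, where $\phi_W$ is a
massive Klein--Gordon field smeared with a Schwartz profile $W$ and $x_j$ is
the position of the $j$th particle. This is the scalar coupling of \cite{K},
with the probe positions now quantum variables. In a periodic box of side
$L\ge1$, \eqref{hyp} holds uniformly in $L$ and in the number of modes
retained.

\subsection{Electromagnetic field}

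Let the particles move in $\R^3$ and have charges $e_j$ and a real, even charge
profile $\chi$ with Fourier transform $\wh\chi\in C_c^\infty$. We expand the
Coulomb-gauge potential in real standing waves, with transverse polarization
vectors $\epsilon_\sigma(k)$ that are continuous almost everywhere. The
coupling vector for component $l$ of particle $j$ is
\begin{equation}\label{em}
a_{(j,l)}(x)(k,\sigma)=
\frac{e_j\,\wh\chi(k)\,\epsilon^l_\sigma(k)}{(2\pi)^{3/2}|k|^{1/2}}
\,(\cos k\cdot x_j+\sin k\cdot x_j),\qquad \omega(k)=|k| .
\end{equation}
We set $a_0=0$, and $V$ is the smeared Coulomb energy plus any external
potential allowed by \eqref{hyp}. Then $\wh H$ is the Pauli--Fierz Hamiltonian
of nonrelativistic quantum electrodynamics. It is self-adjoint on the domain of
$|\wh p|^2+\wh H_f$ for all values of the charges \cite{Hiroshima}.
Section~\ref{sec:inf} obtains it as a limit of finite-mode models.

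\subsection{Random interaction with the environment}

We model the environment by the position-decoherence equation \cite{JZ}
\begin{equation}\label{lind}
\partial_t\rho=-\frac i\hbar[\wh H,\rho]
-\frac D{2\hbar^2}\sum_{i=1}^d[\wh x_i,[\wh x_i,\rho]] .
\end{equation}
It is the average of the unitary evolutions generated by
$\wh H-\sqrt D\,\dot B_t\cdot\wh x$, where $B$ is a Brownian motion. These
evolutions are constructed in Section~\ref{sec:energy}. The random term commutes
with the field variables $\wh y$.

Equation \eqref{lind} also has a random-matrix motivation. During each short
interval $\tau$, couple the particles to the environment by
$\sqrt{D/\tau}\sum_i\wh x_i\otimes\Gamma_i$, where the $\Gamma_i$ are independent GUE
matrices with $\E\Gamma_i^2=I$. Expanding to second order, averaging and
tracing out the environment gives the last term of \eqref{lind}. Here the
random matrices act on the environment, so this model differs from {\bf (RM)}.
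We take \eqref{lind} as the definition of the dynamics and do not use that
conjecture.

\section{Motion of the charges in the observed field}

At times $1,\dots,T$ the positions are measured with resolution $\delta$. The
outcome $r$ corresponds to the Kraus operator
$(2\pi\delta^2)^{-d/4}\exp(-|r-\wh x|^2/4\delta^2)$. In the finite-mode model
we also allow one measurement of the whole field, after the last position
reading. It is the coherent-state (heterodyne) measurement, with independent
Gaussian errors of variance $\delta^2$ added to its $2n$ components. Let $P_Q$
be the joint law of all these outcomes.

The classical model consists of Hamilton's equations for \eqref{H} with the
same random force. Since $a_\mu\cdot Ja_\nu=0$, they read
\begin{equation}\label{cl}
\dot x=v,\qquad dv=F(x,v,y)\,dt+\sqrt D\,dB,\qquad
\dot y=J\Omega y-\sum_{\mu=0}^dv_\mu Ja_\mu(x),
\end{equation}
where
\[
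F_i=-\partial_iV+\sum_{\mu=0}^dv_\mu f_{i\mu}(x)\cdot y,\qquad
f_{i0}=\partial_ia_0+J\Omega a_i,\qquad
f_{ij}=\partial_ia_j-\partial_ja_i .
\]
For \eqref{em}, $F$ is the smeared Lorentz force plus the external force, and
the equation for $y$ is the transverse Maxwell system driven by the moving
charges. Radiation reaction is thus included. In the scalar case the equation
for $y$ is the sourced Klein--Gordon equation.

A classical position reading reports $x+\delta g$ and gives $p$ the recoil
$\hbar g'/2\delta$, where $g,g'$ are fresh standard Gaussian vectors. The field
reading reports $y_T$ with Gaussian errors of variance $\delta^2$. The initial
point is drawn from the Husimi density
\[
h_\rho(z)=(2\pi\hbar)^{-(d+n)}\langle z|\rho|z\rangle ,
\]
where $|z\rangle$ is the coherent state with mean $z$ and covariance
$\frac\hbar2I$. This is a probability density for every state $\rho$. Let
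$P_{\rm cl}$ be the law of the classical readings.

Throughout, $\hbar,D,\delta\in(0,1]$, $T\ge1$ is an integer, and
\begin{equation}\label{range}
DT\le1,\qquad \hbar\,T^2\log(eT)\le1 .
\end{equation}
These conditions limit the work done on the charges by the environment and by
the vacuum fluctuations contained in $h_\rho$. We write $\TV$ for total
variation distance.

\begin{theorem}\label{thm1}
Assume \eqref{hyp} and \eqref{range}. For every initial state $\rho$ with
$\mathcal E=\Tr\rho K^6<\infty$,
\begin{equation}\label{main}
\TV(P_Q,P_{\rm cl})\le
C\,\mathcal E\,T\Big(\sqrt\hbar+\frac{\hbar G}{D}+\frac{\hbar}{\delta^2}\Big),
\end{equation}
with $C$ independent of the number of modes.
\end{theorem}

\begin{theorem}\label{thm2}
Consider the electromagnetic field \eqref{em} in all of $\R^3$, and assume
\eqref{range}. For every initial state with
$\mathcal E=\Tr\rho(1+|\wh p|^2+\wh H_f)^6<\infty$, the quantum and classical
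laws of the position record $(r_1,\dots,r_T)$ differ in total variation by at
most
\[
C\,\mathcal E\,T\Big(\sqrt\hbar+\frac{\hbar}{D}+\frac{\hbar}{\delta^2}\Big).
\]
Here $C$ depends only on the number of particles, their charges, $\chi$ and $V$.
\end{theorem}

For example, let $D=\delta^2=\hbar^\beta$ with $\frac12\le\beta<1$. Both the
noise and the measurement error then vanish as $\hbar\to0$, and the bound in
Theorem~\ref{thm2} is $C\mathcal ET\hbar^{1-\beta}$. For $\beta=\frac12$ and
bounded $\mathcal E$, it tends to zero uniformly for
\[
T\le\big(\hbar\log(e/\hbar)\big)^{-1/2}.
\]
For any field obeying \eqref{hyp}, including a field in a cavity, the bound
$G\le CT$ and the choice $D=\delta^2=\hbar^{1/3}$ cover $T\ll\hbar^{-1/3}$.

Superpositions of macroscopically different fields, number states with of order
$1/\hbar$ photons, and states entangled with the charges can all have bounded
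$\mathcal E$. The coupling need not be weak.

\section{Quantum-field dynamics and the classical record}

The bounds are trivial if $\delta^2<\hbar$, so we assume $\delta^2\ge\hbar$.
All estimates involving a state are linear in $\rho$. We may therefore prove
them for vectors and apply them to unnormalized states.

\subsection{Energy of the quantum system}\label{sec:energy}

Call the following operators \emph{letters}: the $\wh v_i$, the operators
$(J^i\Omega^j\partial^\alpha a_\mu)(\wh x)\cdot\wh y$ with $i,j\ge0$ and any
$\alpha$, and real bounded functions of $\wh x$ with bounded derivatives. Give
each letter weight one and $K$ weight two. The first part of the next lemma is
a commutator argument of the kind introduced by Nelson \cite{Nelson}.

\begin{lemma}\label{lem:energy}
A product $P$ of letters and factors $K$, of total weight $\ell$, satisfies
$\|P\psi\|\le C\|K^{\ell/2}\psi\|$. The state averaged over the position
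outcomes satisfies $\Tr\rho_tK^6\le C\mathcal E$ for $t\le T$.
\end{lemma}

\begin{proof}
For one letter, use \eqref{field}. The commutator of a letter with another
letter or with $\wh H_f$ is $\hbar$ times a combination of letters. Hence its
commutator with $K$ is $\hbar$ times a combination of products of at most two
letters. Moving factors $K$ to the right thus produces only terms of lower
weight, and it suffices to treat products of letters.

Let $P'$ be $P$ without its leftmost letter. Then
$\|P\psi\|\le C\|K^{1/2}P'\psi\|$, and
\[
\|K^{1/2}P'\psi\|^2=\langle P'\psi,P'K\psi\rangle
+\langle P'\psi,[K,P']\psi\rangle .
\]
In each term move the leftmost letter of the second argument to the first
argument. By induction on $\ell$, the right side is at most
$C\|K^{1/2}P'\psi\|\,\|K^{\ell/2}\psi\|$. This proves the first claim.

We now construct the dynamics. If the accumulated momentum transfer $\nu_t$ is
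a step function, the evolution is $e^{i\nu_t\cdot\wh x/\hbar}U_\nu(t)$, where
$U_\nu$ is generated by $\wh H+\nu_t\cdot\wh v+\frac12|\nu_t|^2$. Along $U_\nu$
we have $|\frac d{dt}\langle K\rangle|\le C|\nu_t|\langle K\rangle$. Duhamel's
formula gives, for paths bounded by $R$,
\begin{equation}\label{cont}
\|(U_\nu(t)-U_{\nu'}(t))\psi\|\le
C_{\hbar,T,R}\,\sup_s|\nu_s-\nu'_s|\;\|K^{1/2}\psi\|,
\end{equation}
uniformly in $n$. So $U_\nu$ extends to continuous paths. Taking
$\nu=\sqrt D\,B$ and averaging gives the solution of \eqref{lind}, as the
trace-norm limit of Hamiltonian steps alternating with Gaussian kicks.

A kick $k$ replaces $K$ by $K+k\cdot\wh v+\frac12|k|^2$. Expand the sixth power.
The terms linear in $k$ have mean zero. Each term of higher degree has weight
at most ten and splits into two factors of weight at most six. A Gaussian kick
of variance $s\le1$ therefore multiplies $\Tr\rho K^6$ by at most $1+Cs$. An
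averaged position reading is such a kick, with $s=\hbar^2/4\delta^2$. The total
variance is at most $DT+\hbar T\le2$, and lower semicontinuity carries the
bound to the limit.
\end{proof}

Since $\wh p_i=\wh v_i+\wh A_i$ and
$\wh H_f=K-\frac12|\wh v|^2+\wh A_0-V-C_0$, the lemma also gives
\begin{equation}\label{moments}
\Tr\rho\,\wh p_i^{\,12}+\Tr\rho\,\wh H_f^6\le C\Tr\rho K^6 .
\end{equation}

\subsection{Separation of the vacuum fluctuations}

The mean classical energy under $h_\rho$ contains the term
$\hbar\sum_k\omega_k$, which diverges with $n$. We therefore split the field
into a part of bounded energy and a part that is small near the charges. Define
the seminorms
\[
\|y\|_x=\sup_{0\le t\le T,\ x'\in\R^d}
\frac{|S_ty|_{x'}}{(1+|x'-x|/T)^{1/2}},\qquad
N_x(y)=\min_{y=y'+y''}\big(|\Omega^{1/2}y'|+T\|y''\|_x\big),
\]
and the weight
\[
w(z)=1+|v|+N_x(y).
\]
By \eqref{hyp}, $|y|_x\le C|\Omega^{1/2}y|$. Since also $|y|_x\le\|y\|_x$, we
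have $|y|_x\le CN_x(y)$.

\begin{lemma}\label{lem:vac}
For every state, $\int w^{12}h_\rho\,dz\le C\Tr\rho K^6$.
\end{lemma}

\begin{proof}
Fix $x$ and write $N=N_x$. Let $\gamma$ be the Husimi law of the field vacuum,
the centered Gaussian law with covariance $\hbar I$.

We first bound $m=\int N\,d\gamma$. Under $\gamma$, each $(t,x')$-derivative of
$\zeta(x')\cdot S_ty$, $\zeta(x')\in\mathcal S_{x'}$, is a centered Gaussian
variable of variance at most $C\hbar$. By Sobolev's and Minkowski's
inequalities, the supremum of $|S_ty|_{x'}$ over a unit cube in $(t,x')$ has
$L^s(\gamma)$ norm at most $C\sqrt{s\hbar}$ for $s\ge2$. Summing over cubes,
for $s\ge2d+2$,
\[
\int\|y\|_x^s\,d\gamma\le(C\sqrt{s\hbar})^s\,T
\sum_{j\in\mathbb Z^d}(1+|j|/T)^{-s/2}\le(C\sqrt{s\hbar})^s\,T^{d+1}.
\]
Taking $s=2d+2+\log T$ gives $m\le CT\sqrt{\hbar\log(eT)}\le C$.

Next, $N(y)\le|\Omega^{1/2}y|$ and
$N(y)\le T\|y\|_x\le CT|\Omega^{-1/2}y|$. Since $N$ is a seminorm,
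\[
|\Omega^{-1/2}\nabla N|\le1,\qquad|\Omega^{1/2}\nabla N|\le CT
\qquad\text{almost everywhere}.
\]
The Gaussian covariance identity \cite{HP} states that, for independent $Y,Y'$
with law $\gamma$,
\[
\operatorname{Cov}_\gamma(N,f)=\hbar\int_0^1
\E\big[\nabla N(\theta Y+\sqrt{1-\theta^2}\,Y')\cdot\nabla f(Y)\big]\,d\theta .
\]
Consequently
\begin{equation}\label{cov}
\int Nf\,d\gamma\le m\int f\,d\gamma+\hbar\int|\Omega^{1/2}\nabla f|\,d\gamma .
\end{equation}

Let $\psi$ be a field vector with finitely many quanta. Its Husimi law is
$|\mathcal B\psi|^2\gamma$, where the Bargmann function $\mathcal B\psi$ is a
polynomial in the variables $(q_k-i\pi_k)/\sqrt{2\hbar}$, with partial
derivatives $\mathcal Bc_k\psi$. It follows that
\[
\hbar\,\big|\Omega^{1/2}\nabla|\mathcal B\psi|^2\big|=
\sqrt2\,|\mathcal B\psi|\Big(\sum_k\hbar\omega_k|\mathcal Bc_k\psi|^2\Big)^{1/2}.
\]
Put $I_j(\psi)=\int N^{2j}|\mathcal B\psi|^2d\gamma$ and apply \eqref{cov} to
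$f=N^{2j-1}|\mathcal B\psi|^2$. By Cauchy--Schwarz,
\[
I_j\le m\sqrt{I_jI_{j-1}}+C_j\hbar T\,I_{j-1}
+\Big(2I_j\sum_k\hbar\omega_kI_{j-1}(c_k\psi)\Big)^{1/2}.
\]
Since $m\le C$ and $\hbar T\le1$,
\[
I_j(\psi)\le C_j\Big(I_{j-1}(\psi)+\sum_k\hbar\omega_kI_{j-1}(c_k\psi)\Big).
\]
In the number basis one sees that
$\sum_k\hbar\omega_kc_k^\dagger(1+\wh H_f)^{j-1}c_k\le(1+\wh H_f)^j$. Induction
from $I_0=\|\psi\|^2$ gives
$I_j(\psi)\le C_j\langle\psi,(1+\wh H_f)^j\psi\rangle$, uniformly in $x$.
Fatou's lemma extends this to all $\psi$.

Apply the case $j=6$ to the field states $\langle x,p|\rho|x,p\rangle$ and
integrate over $(x,p)$. This gives
$\int N_x(y)^{12}h_\rho\,dz\le C\Tr\rho(1+\wh H_f)^6$. Finally,
$|v|\le|p|+CN_x(y)$, and the $p$-marginal of $h_\rho$ is the momentum
distribution convolved with a Gaussian of variance $\hbar/2$. The claim follows
from \eqref{moments}.
\end{proof}

The same weight controls the classical motion.

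\begin{lemma}\label{lem:path}
Start the classical model from $z$ at a time $s\in[0,T]$, and let
\[
\Lambda=1+\sup_{s\le t\le T}\Big(|v_t|+\sup_{|x'-x_t|\le1}|y_t|_{x'}\Big).
\]
Then $\E\Lambda^j\le C_j\,w(z)^{2j}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
For fixed $n$, It\^o's formula for $H$ shows that the solution is global and
that the supremum of its energy has all moments. Take the minimizing
decomposition $y=y'+y''$ and put $y'_t=y_t-S_{t-s}y''$. For a suitable constant
$C_1$,
\[
E_t:=\tfrac12|v_t|^2+V(x_t)-a_0(x_t)\cdot y'_t+H_f(y'_t)+C_1
\ge1+\tfrac12|v_t|^2+\tfrac12H_f(y'_t).
\]
Since $f_{ij}$ is antisymmetric, \eqref{cl} gives, between readings,
\[
dE_t=\sum_{i=1}^dv_i\,f_{i0}(x_t)\cdot S_{t-s}y''\,dt
+\tfrac d2D\,dt+\sqrt D\,v\cdot dB .
\]
Let $R=\sup_t\sqrt{E_t}$. Then $|x_t-x|\le CTR$, and so
\begin{equation}\label{small}
|S_{t-s}y''|_{x'}\le Cw\,R^{1/2}/T\qquad\text{when }|x'-x_t|\le1 .
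\end{equation}
Apply It\^o's formula to $\sqrt{E_t}$, and use $\sqrt{E_s}\le Cw$ and $DT\le1$.
We obtain
\[
R\le Cw+CwR^{1/2}+Z .
\]
Here $Z$ is the supremum of a continuous martingale with quadratic variation at
most $DT\le1$, plus the sum of the lengths of the recoils. That sum has $L^j$
norm at most $C_jT\sqrt\hbar\le C_j$. Thus $R\le Cw^2+2Z$, and all moments of
$Z$ are bounded. By \eqref{small}, $\Lambda\le C(R+wR^{1/2})$.
\end{proof}

\subsection{Sensitivity of the classical record}

Let $\varphi$ be a smooth, compactly supported function of all the readings,
with $|\varphi|\le1$. Let $u_s(z)$ be its classical expectation, given the state
$z$ at time $s$ and the readings made up to that time. The dependence on those
readings is suppressed. Put
\[
\eta^2=G/D+\delta^{-2}.
\]
Call a direction \emph{accessible} at $z$ if it is a coordinate direction of
$x$ or $p$, or a field direction in $\mathcal S_x$. The next lemma is the main
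step. Its bounds contain no exponential factor.

\begin{lemma}\label{lem:der}
The function $u_s$ is smooth, and for accessible directions $e,e'$,
\[
|\partial_eu_s|\le Cw^5\eta,\qquad
|\partial_e\partial_{e'}u_s|\le Cw^{10}\eta^2 .
\]
\end{lemma}

\begin{proof}
We first use the coordinates $(x,v,y)$. Perturb the initial point by
\[
(\Delta x,\Delta v,\Delta y)=\varepsilon_1e_1+\varepsilon_2e_2,
\]
where each $e_i$ is a coordinate direction of $x$ or $v$, or lies in
$\mathcal S_x$. Choose a smooth function $0\le\vartheta\le1$ that equals one
near $0$ and vanishes on $[1,\infty)$, and set
\[
\xi_t=\big(\Delta x+(t-s)\Delta v\big)\,\vartheta(t-s).
\]
Write the perturbed particle path as $X+\xi$. Then $X$ starts from the
unperturbed data $(x,v)$. It solves
$d\dot X=F^\varepsilon_t[X]\,dt+\sqrt D\,dB$, with the same recoils, where
\begin{align}
F^\varepsilon_t[X]&=F(X_t+\xi_t,\dot X_t+\dot\xi_t,y_t^\varepsilon)-\ddot\xi_t,
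\label{Feps}\\
y^\varepsilon_t&=S_{t-s}(y+\Delta y)-\int_s^tS_{t-t'}\sum_\mu
(\dot X_{t'}+\dot\xi_{t'})_\mu\,Ja_\mu(X_{t'}+\xi_{t'})\,dt' .\label{yeps}
\end{align}
The component $\mu=0$ of a velocity is one, as before.

Let $\partial$ denote any first or second $\varepsilon$-derivative at
$\varepsilon=0$, with the path $X$ held fixed. The differentiated source in
\eqref{yeps} vanishes for $t'>s+1$. At earlier times it is a combination of
elements of $\mathcal S_{X_{t'}}$ with coefficients $O(\Lambda)$. Therefore
\[
|\partial y_t^\varepsilon|\le C\Lambda,\qquad
\sup_{x'}|\partial y^\varepsilon_t|_{x'}\le C\Lambda\,\bar\kappa(t-s),\qquad
\bar\kappa(\tau)=\kappa(\tau)+\int_0^{\min(\tau,1)}\kappa(\tau-\tau')\,d\tau' .
\]
Here $\bar\kappa\le C$ and $\int_0^T\bar\kappa^2\le4G$. The force is affine in
$v$ and in $y$ separately. So $|\partial F_t^\varepsilon|\le C\Lambda^2$ for
$t\le s+1$. At later times $\xi=0$, and
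$|\partial F_t^\varepsilon|\le C\Lambda^2\bar\kappa(t-s)$. Hence
\begin{equation}\label{cost}
\int_s^T|\partial F^\varepsilon_t|^2dt\le C\Lambda^4G .
\end{equation}

Let $\Phi^\varepsilon[X]$ be the average of $\varphi$ over the future reading
errors, for the path $X+\xi$ and the final field $y_T^\varepsilon$. Convolving a
function bounded by one with an isotropic Gaussian of variance $\delta^2$ gives
$j$th directional derivatives bounded by $C_j\delta^{-j}$, in every dimension.
At most one future position reading is affected by $\xi$. So the first and
second derivatives of $\Phi^\varepsilon$ are bounded by $C\Lambda/\delta$ and
$C\Lambda^2/\delta^2$.

Girsanov's theorem, applied conditionally on the recoils, expresses $u_s$ at
the perturbed point as $\E[e^{\ell}\Phi^\varepsilon]$. The expectation is over
the unperturbed path, and
\[
\ell=\frac1{\sqrt D}\int_s^T(F^\varepsilon_t-F^0_t)\cdot dB_t
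-\frac1{2D}\int_s^T|F_t^\varepsilon-F_t^0|^2dt .
\]
Differentiating at $\varepsilon=0$,
\begin{align*}
\partial_1u_s&=\E[\Phi\,\partial_1\ell+\partial_1\Phi],\\
\partial_1\partial_2u_s&=\E\big[\Phi\,(\partial_1\ell\,\partial_2\ell
+\partial_1\partial_2\ell)+\partial_1\ell\,\partial_2\Phi
+\partial_2\ell\,\partial_1\Phi+\partial_1\partial_2\Phi\big].
\end{align*}

To justify this, insert the indicator of $\{\sup_t|\dot X_t|\le R\}$ and stop
$\ell$ when the velocity exceeds $R$. The drifts and their derivatives are then
bounded, so Girsanov's theorem and differentiation both apply. Each
$\varepsilon$-derivative of the truncated expectation is the expectation, under
the perturbed law, of the indicator times a polynomial in derivatives of
$\Phi^\varepsilon$ and in stochastic and ordinary integrals of derivatives of
$F^\varepsilon$. For fixed $n$ these are bounded uniformly in $R$ and locally
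uniformly in $\varepsilon$, because the energy has all moments. We may thus let
$R\to\infty$ in every derivative. The same argument with arbitrary directions
proves smoothness.

By \eqref{cost}, It\^o's isometry and Lemma~\ref{lem:path},
\[
\E|\partial_i\ell|^2+\E|\partial_1\partial_2\ell|\le Cw^8G/D .
\]
Hence $|\partial_1u_s|\le Cw^4\eta$ and
$|\partial_1\partial_2u_s|\le Cw^8\eta^2$. The first and second derivatives of
$v_i=p_i-a_i(x)\cdot y$ in accessible directions are $O(w)$. The chain rule now
gives the stated bounds in the coordinates $(x,p,y)$.
\end{proof}

\subsection{Evolution of the Husimi density}

Let $b$ be the Hamiltonian vector field of $H$. Between readings, $u$ solves
the backward equation
\begin{equation}\label{back}
\partial_su+b\cdot\nabla u+\tfrac D2\Delta_pu=0 .
\end{equation}
We show that the leading quantum correction to this evolution involves only
accessible directions.

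\begin{lemma}\label{lem:hus}
If $\rho_t$ solves \eqref{lind}, its Husimi density satisfies
\begin{equation}\label{hus}
\partial_th=-b\cdot\nabla h+\frac D2\Delta_ph
-\frac\hbar2\sum_{i,j}(\partial_jb_i)\,\partial_i\partial_jh+\mathcal R,
\qquad\|\mathcal R\|_{L^1}\le C\sqrt\hbar\,\Tr\rho_tK^6,
\end{equation}
where $i,j$ run over all phase-space coordinates. Consequently, between
readings,
\begin{equation}\label{rate}
\Big|\frac d{dt}\int u_th_t\,dz\Big|\le C(\sqrt\hbar+\hbar\eta^2)\Tr\rho_tK^6 .
\end{equation}
\end{lemma}

\begin{proof}
The Weyl symbol of $|z\rangle\langle z|$ is proportional to
$\mathcal G=e^{-|z'-z|^2/\hbar}$. The double commutator in \eqref{lind} gives
exactly $\frac D2\Delta_ph$. In $\frac i\hbar[\wh H,|z\rangle\langle z|]$,
first replace $H$ by its quadratic Taylor polynomial at $z$. The commutator then
has the exact symbol
\[
\sum_i\Big(b_i(z)+\sum_j\partial_jb_i(z)\,(z'-z)_j\Big)\partial_{z'_i}\mathcal G .
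\]
Using $(z'-z)_j\mathcal G=\frac\hbar2\partial_{z_j}\mathcal G$ and
$\operatorname{div}b=0$, we obtain the other explicit terms of \eqref{hus}.

We next estimate the remainder. Let $\mathcal W(z)$ be the displacement
operator, so that $|z\rangle=\mathcal W(z)|0\rangle$. Let $R_z$ be
$\mathcal W(z)^\dagger\wh H_I\mathcal W(z)$ minus the Weyl quantization of its
quadratic Taylor polynomial. For $\rho_t=|\psi\rangle\langle\psi|$,
\begin{equation}\label{rem}
|\mathcal R(z)|\le\frac2\hbar\,(2\pi\hbar)^{-(d+n)}\,|\langle z|\psi\rangle|\;
\big|\langle\mathcal W(z)R_z0,\psi\rangle\big| .
\end{equation}
Write $\mathcal W^\dagger\wh v_i\mathcal W=v_i+l_i+s_i$, where $l_i$ is linear
in $\wh z$ and $s_i$ is the Taylor remainder of order two. Let $s_i^{(2)}$ be
the quadratic part of $s_i$. Then $R_z$ is the sum of
\[
\sum_i\Big(v_i(s_i-s_i^{(2)})+\tfrac12(l_is_i+s_il_i+s_i^2)\Big)
\]
and the third-order remainders of $-A_0$ and $V$. Write the remainders in
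integral form. Commute each $\wh p$ to the right and use
$\wh p|0\rangle=i\wh x|0\rangle$. Then $R_z|0\rangle$ is a sum of a bounded
number of terms $v_\mu\tau_z$, with
\[
\tau_z=\hbar^j\,\wh x^{\alpha}\,\beta\,
\prod_{l=1}^{k'}(\zeta'_l\cdot y)\prod_{l=1}^{k}(\zeta_l\cdot\wh y)\,|0\rangle,
\qquad k+k'\le2,\quad2j+|\alpha|+k\ge3 .
\]
The scalar $\beta$ and the vectors $\zeta_l,\zeta_l'$ are functions of
$(x,\wh x)$ only. The scalar is bounded, and the vectors are bounded in the norm
appearing in \eqref{field}.

We claim that $\langle\mathcal W(z)\tau_z,\psi\rangle$ has norm at most
$C\hbar^{3/2}\|(1+\wh H_f)\psi\|$ in $L^2((2\pi\hbar)^{-(d+n)}dz)$. Since
$\tau_z$ does not depend on $p$, Plancherel's theorem turns the $p$-integral
into an integral over the value $x'$ of $\wh x$, with the Gaussian weight of
variance $\hbar/2$. For fixed $x$ and $x'$, the $y$-integral involves the field
vector $\psi'=\psi(x+x')$. We use the identities
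\begin{gather*}
(\zeta\cdot y)\langle\mathcal W(y)\phi,\psi'\rangle=
\langle\mathcal W(y)\phi,(\zeta\cdot\wh y)\psi'\rangle
-\langle\mathcal W(y)(\zeta\cdot\wh y)\phi,\psi'\rangle,\\
(2\pi\hbar)^{-n}\int|\langle\mathcal W(y)\phi,\psi'\rangle|^2dy
=\|\phi\|^2\|\psi'\|^2 .
\end{gather*}
The first removes the factors $\zeta'_l\cdot y$. Afterwards at least $k$ field
operators act on the vacuum, which gives a factor $C\hbar^{k/2}$. At most two
act on $\psi'$, which gives $C\|(1+\wh H_f)\psi'\|$ by the standard two-factor
form of \eqref{field}. Integration over $x$ and $x'$ supplies the factor
$\hbar^{|\alpha|/2}$ and proves the claim.

Now apply Cauchy--Schwarz to \eqref{rem}, keeping $v_\mu$ with
$\langle z|\psi\rangle$. Lemma~\ref{lem:vac} and \eqref{moments} give the bound
on $\mathcal R$.

Finally, pair \eqref{hus} with $u$ and use \eqref{back}:
\[
\frac d{dt}\int uh=-\frac\hbar2\int h\sum_{i,j}
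\big(\partial_jb_i\,\partial_i\partial_ju+\partial_j^2b_i\,\partial_iu\big)
+\int u\,\mathcal R .
\]
The free field contributes nothing to the sum, because $J\Omega$ is constant
and antisymmetric. For the interaction,
\[
\nabla^2H_I=\sum_i(\nabla v_i\otimes\nabla v_i+v_i\nabla^2v_i)
-\nabla^2A_0+\nabla^2V
\]
is a sum of a bounded number of tensors $e\otimes e'$ of accessible directions,
with coefficients $O(w^2)$. Likewise
\[
\Delta H_I=\sum_i\big(1+|\nabla_xA_i|^2+|a_i|^2-v_i\Delta_xA_i\big)
-\Delta_xA_0+\Delta V,
\]
so $\nabla\Delta H_I$ is a combination of accessible directions with
coefficients $O(w^2)$. The symplectic matrix permutes the accessible directions
up to sign. By Lemma~\ref{lem:der} the sum over $i,j$ is at most
$Cw^{12}\eta^2$, and Lemma~\ref{lem:vac} gives \eqref{rate}.

The integrations by parts are justified by multiplying $u$ by a cutoff on the
scale $|z|\sim R$. The extra terms vanish as $R\to\infty$, by the same bounds
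and because $h$ has finite second moments in $(p,y)$ for fixed $n$.
\end{proof}

\subsection{Position readings and proof of Theorem~\ref{thm1}}

Let $h_t$ now denote the Husimi density of the unnormalized state conditioned on
the readings made so far. Let $\mathcal I(t)$ be the integral of $u_th_t$ over
$z$ and over those readings. Then $\mathcal I(0)=\int\varphi\,dP_{\rm cl}$, and
the value of $\mathcal I$ after the last position reading is
$\int\varphi\,dP_Q$. By \eqref{rate} and Lemma~\ref{lem:energy}, the change of
$\mathcal I$ between readings totals at most
$C\mathcal ET(\sqrt\hbar+\hbar\eta^2)$.

It remains to bound the jump at one reading. Let $\rho$ be the state just
before it, and let $U(r,z)$ be the value of $u$ just after the outcome $r$. We
interpolate between the classical and quantum readings. For $0<\theta\le1$, let
$h^\theta(r,z)$ be the Husimi density of $M_\theta\rho M_\theta$, where
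\[
M_\theta=(2\pi\theta\delta^2)^{-d/4}
\exp\big(-|r-\theta\wh x|^2/4\theta\delta^2\big),
\]
and put
\[
U^\theta(r,z)=\E\,U\Big(r+(1-\theta)x+\delta\sqrt{1-\theta}\,g;\
x,\ p+\frac{\hbar\sqrt{1-\theta}}{2\delta}\,g',\ y\Big).
\]
The integral $\iint U^\theta h^\theta\,dr\,dz$ tends to the value before the
reading as $\theta\to0$, and to the value after it as $\theta\to1$.

Conjugation by $M_\theta$ multiplies the Wigner function by a Gaussian density
in $r$ with mean $\theta x$ and variance $\theta\delta^2$. It also convolves it
in $p$ with a Gaussian of variance $\theta\hbar^2/4\delta^2$. Multiplication of
the Wigner function by $x$ acts on the Husimi density as
$x+\frac\hbar2\nabla_x$. Hence
\[
\partial_\theta h^\theta=-\Big(x+\frac\hbar2\nabla_x\Big)\cdot\nabla_rh^\theta
+\frac{\delta^2}2\Delta_rh^\theta+\frac{\hbar^2}{8\delta^2}\Delta_ph^\theta .
\]
All terms but one cancel against $\partial_\theta U^\theta$, leaving
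\[
\frac d{d\theta}\iint U^\theta h^\theta
=-\frac\hbar2\iint h^\theta\,\nabla_x\cdot\nabla_rU^\theta .
\]
Gaussian smoothing in $r$ and Lemma~\ref{lem:der} give
\[
|\nabla_x\cdot\nabla_rU^\theta|\le\frac C{\delta^2}
+\frac{Cw^5\eta}{\delta\sqrt{1-\theta}}\le\frac{Cw^5\eta^2}{\sqrt{1-\theta}} .
\]
Moreover, $\int h^\theta dr$ is the Husimi density of $\rho$ after a Gaussian
kick of variance at most one. By Lemmas~\ref{lem:energy} and~\ref{lem:vac}, the
jump of $\mathcal I$ is at most $C\mathcal E\hbar\eta^2$. Summing the $T$ jumps
and taking the supremum over $\varphi$ proves \eqref{main}. \qed

\subsection{The electromagnetic field in infinite space}\label{sec:inf}

We now prove Theorem~\ref{thm2}. Divide momentum space into cubes of side
$2\pi/L$ centered on the lattice $(2\pi/L)\mathbb Z^3$, with $L\ge T$. Retain
the cubes whose centers are nonzero and lie in the support of $\wh\chi$. On
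each retained cube, replace $a_i(x)$ and $\omega$ by their values at the center.
Elsewhere set the coupling to zero and leave $\omega$ unchanged.

Only finitely many modes are now coupled, namely the normalized indicator
functions of the retained cubes. The other modes evolve freely and can be
traced out. Condition \eqref{hyp} holds uniformly in $L$, since $|k|^{-2}$ is
locally integrable in three dimensions. The proof of the first part of
Lemma~\ref{lem:energy} also applies to the uncoupled Hamiltonian, with $\wh p_i$
in place of $\wh v_i$. It shows that $\Tr\rho K_L^6\le C\mathcal E$.

\paragraph{Dispersion.}
For $\zeta\in\mathcal S_x$ and $\zeta'\in\mathcal S_{x'}$, the number
$\zeta'\cdot S_t\zeta$ is a combination of a bounded number of sums
\[
L^{-3}\sum_{k\ne0}\wh\chi(k)^2\,m(k)\,e^{ik\cdot X\pm i|k|t},\qquad X\in\R^3 .
\]
After summation over polarizations, $m$ is smooth away from the origin and
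homogeneous of degree at least $-1$. Decompose the summand smoothly into dyadic
shells $|k|\sim\lambda$. Only $1/L\le\lambda\le C$ contribute. The
stationary-phase bound for the frequency-localized wave kernel \cite{Sogge}
shows that the Fourier integral of one piece is at most
\[
C\lambda^2(1+\lambda t)^{-1}\big(1+\lambda\big||X|-t\big|\big)^{-4}.
\]
By Poisson summation, the lattice sum is the sum of these integrals over the
points $X+Lj$, $j\in\mathbb Z^3$. A bounded number of these points have modulus
at most $2L$. For the others, $|X+Lj|-t\ge\frac12|X+Lj|$, since $t\le L$. As
$\lambda L\ge1$, the last factor has a bounded sum over $j$. Therefore
\[
\kappa(t)\le C\sum_\lambda\frac{\lambda^2}{1+\lambda t}\le\frac C{1+t}
\qquad(0\le t\le T),
\]
and $G\le C$. Theorem~\ref{thm1} gives the required bound for every $L\ge T$.
It remains to let $L\to\infty$ with all other parameters fixed.

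\paragraph{The quantum limit.}
We have $\omega_L\to\omega$ uniformly, and $\omega_L/\omega$ is bounded above
and below. By dominated convergence,
$\Omega_L^j\partial^\alpha a^L_i(x)\to\Omega^j\partial^\alpha a_i(x)$ in the
norm of \eqref{field}, with bounds uniform in $x$. So
$\wh H_L\psi\to\wh H\psi$ for products of a $C_c^\infty$ particle state and a
state with finitely many photons of bounded momenta. These vectors span a core
of $\wh H$, by the domain statement following \eqref{em}.

The unitary groups therefore converge strongly. So do the operators $U_\nu$ for
step paths and, by \eqref{cont}, for continuous paths. A position reading is an
isometry into the square-integrable functions of $r$. Thus the laws of the
quantum records converge in total variation.

\paragraph{The classical limit.}
In infinite space, the Husimi law means the consistent family of its
finite-mode marginals. It defines $(x,p)$ together with a random linear
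functional $\zeta\mapsto\zeta\cdot y$. By \eqref{field},
\[
\E|\zeta\cdot y|^2\le C\mathcal E\,|(1+\Omega^{-1/2})\zeta|^2 .
\]
Eliminate $y_t$ from \eqref{cl} by \eqref{yeps} with $\varepsilon=0$. The
resulting equation for the particles, and their initial velocities, involve the
field only through the incoming fields $\zeta(x)\cdot S_ty$ and the memory
kernels $f_{i\mu}(x)\cdot S_tJa_\nu(x')$. This equation defines the classical
model in $\R^3$.

By the last inequality and Sobolev's inequality, the incoming fields are smooth
in $(t,x)$, and their approximations converge in $C^1_{\rm loc}$ in probability.
The kernels converge in $C^1_{\rm loc}$. Using the same noise for all $L$,
Gronwall's inequality gives convergence of the paths as long as they stay in a
bounded set. By Lemmas~\ref{lem:vac} and~\ref{lem:path}, $\sup_t|v_t|$ is
bounded in probability uniformly in $L$. So the limiting solution exists on
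$[0,T]$, and the paths converge in probability. Since the readings carry
Gaussian errors, their laws converge in total variation. This proves
Theorem~\ref{thm2}. \qed

\section{Equivalence classes and the strength of the noise}

\subsection{Localized classes of field states}

In general the charges see a random classical field. The proposal of \cite{K}
is that all localized field states with the same means represent one definite
classical field. We can now say for how long this is true. We work with finitely
many modes and, unlike \cite{K}, bound the covariance of the field momenta as
well as that of the field coordinates.

\begin{corollary}
In Theorem~\ref{thm1}, let $\rho$ be a product of a particle state and a field
state. Suppose that $\wh y$ has mean $\bar y$ and symmetrized covariance at most
$\Sigma^2I$. Start the classical model from the Husimi law of the particles and
the definite field $\bar y$. Then the laws of the quantum and classical position
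records differ by at most the right side of \eqref{main} plus
\[
C\,\Sigma\sqrt{\mathcal ET/D}.
\]
\end{corollary}

\begin{proof}
We may assume $\Sigma\le1$. The uncertainty relation gives
$\Sigma^2\ge\hbar/2$. Under the Husimi law, $\Delta y=y-\bar y$ is therefore
centered, has covariance at most $2\Sigma^2I$, and is independent of $(x,p)$.

We compare the classical models started from $(x,p,\bar y)$ and $(x,p,y)$. Use
\eqref{Feps} with $s=0$, $\Delta x=0$ and $\Delta v_i=-a_i(x)\cdot\Delta y$. The
event $|\Delta v|>1$ has probability at most $C\Sigma^2$ and can be discarded.
Outside it $|\xi|\le1$, and $\xi$ vanishes at all reading times.

Apply first the shift $\xi$ and then the field change $\Delta y$. The
first-derivative bound \eqref{cost} holds along the whole shift, by the
definition of $\Lambda$. The drift is affine in $\Delta y$. By Girsanov's
theorem, the relative entropy of the first record law with respect to the second
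is at most
\[
\frac CD\,\E\Big[\Lambda^4G\,|\Delta v|^2+
\Lambda^2\int_0^T\sup_{|x'-X_t|\le1}|S_t\Delta y|_{x'}^2\,dt\Big].
\]
Here $X$ and $\Lambda$ belong to the solution started from $(x,p,\bar y)$, so
they are independent of $\Delta y$. By Sobolev's inequality, the supremum has
mean at most $C\Sigma^2$ over $\Delta y$. Also
$w(x,p,\bar y)\le C(1+|p|+|\Omega^{1/2}\bar y|)$ and
$H_f(\bar y)\le\Tr\rho\wh H_f$.

Lemma~\ref{lem:path}, \eqref{moments} and $G\le CT$ now bound the mean relative
entropy by $C\mathcal E\Sigma^2T/D$. Pinsker's and Jensen's inequalities finish
the proof.
\end{proof}

Thus, as long as \eqref{main} is small, all members of a class with bounded
$\mathcal E$ act as the same classical field for $T\ll D/\Sigma^2$. They need
not be Gaussian.

\subsection{Limitations of weaker noise}

Theorem~\ref{thm1} is useful when $D$ and $\delta^2$ are large compared with
$\hbar$. When both are of order $\hbar$ its conclusion can fail, and no other
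choice of the classical initial ensemble repairs it.

\begin{proposition}
Let $d=n=1$ and $H=\frac12(p-q)^2+\frac12(q^2+\pi^2)$. Let the particle be in the
centered coherent state and the field in the one-photon state. Fix
$\gamma_1,\gamma_2>0$, and take $D=\gamma_1\hbar$, $\delta^2=\gamma_2\hbar$ and
$T=4$. There is $c(\gamma_1,\gamma_2)>0$ such that, for every $\hbar$ and every
probability law of classical initial data, the laws of the quantum and classical
position records differ by at least $c(\gamma_1,\gamma_2)$.
\end{proposition}

\begin{proof}
Rescaling $z$ and the readings by $\sqrt\hbar$ reduces the problem to
$\hbar=1$. Since $H$ is quadratic, the Wigner function obeys the classical rules
exactly, including at the readings. Both records thus have the form $Mz+Z$,
where $Z$ is the same independent Gaussian vector. In the quantum case $z$ is
weighted by the initial Wigner function.

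Without noise the solution is
\[
x_t=x+\frac p2\,t-\frac{q-p/2}{\sqrt2}\sin(\sqrt2\,t)
+\frac\pi2\big(\cos(\sqrt2\,t)-1\big),
\]
where $\pi$ is the initial field momentum. The sequences $1$, $t$ and
$e^{\pm i\sqrt2t}$ are linearly independent on $t=1,2,3,4$. Hence $M$ is
invertible.

Suppose that a sequence of classical ensembles brought the distance to zero.
The characteristic function of $Z$ has no zeros, so the characteristic functions
of the ensembles would converge pointwise to that of the Wigner function. By
L\'evy's continuity theorem, the Wigner function would be a probability density.
But the one-photon Wigner function is negative at the origin.
\end{proof}

This model satisfies \eqref{hyp}, and $\mathcal E$ is bounded as $\hbar\to0$.
If the photon is replaced by the vacuum, the Wigner function is a classical
ensemble that reproduces the record exactly. The obstruction therefore comes
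from the state of the field.

\section{Comparison with existing approaches}

The idea that an environment acting on the probes suffices to make a field
appear classical is taken from Kryukov \cite{K}, as are the localized classes.
Theorems~\ref{thm1} and~\ref{thm2} add quantum sources, back-reaction, arbitrary
field states and a long-time error bound. They also derive the Lorentz force
together with the field equations. They do so for the environment \eqref{lind}
and make no claim about {\bf (RM)}.

A first group of rigorous results concerns isolated charges. Knowles
\cite{Knowles} and Ammari, Falconi and Hiroshima \cite{AFH} derived the
Newton--Maxwell equations from the Pauli--Fierz Hamiltonian at fixed times.
Jougla and Leopold \cite{JL} obtained the rate $Ce^{ct^2}\sqrt\hbar$ for
Lipschitz observables, starting from localized states or mixtures of coherent
states. The last two works allow rougher charge profiles than we do, and none of
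the three needs an environment. With a noise that vanishes in the classical
limit, Theorem~\ref{thm2} replaces $e^{ct^2}$ by linear growth. It also gives a
rate for all states of bounded $\mathcal E$ and controls the joint law of all
position readings.

A second group concerns open systems with finitely many degrees of freedom.
Hern\'andez, Ranard and Riedel \cite{HRR1,HRR2} proved correspondence for
polynomial times, and identified the threshold $D\sim\hbar^{4/3}$ in that
setting \cite{HRR3}. Galkowski and Zworski \cite{GZ} and Li \cite{Li} combined
Duhamel's formula with derivative bounds for the classical evolution, and we
follow that strategy. Smith \cite{Smith} extended it to diffusion in the momenta
alone. These works compare full states, in trace or Hilbert--Schmidt norm, and
some reach weaker noise or longer times than ours. However, they require noise
on every degree of freedom, a Hamiltonian with bounded Hessian and
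semiclassically regular initial data, and their constants depend on the
dimension. They do not apply to \eqref{H}. Our bounds compare records rather
than states, and allow the field to remain nonclassical.

A third line of work uses phase-space distributions. A traceless second-order
term like that in \eqref{hus} is familiar for Husimi functions \cite{TF}, and
Cotler and Hern\'andez \cite{CH} compared Husimi functions with classical
transport for closed systems. It is also known that noise, loss or weak coupling
can hide nonclassical states of a field from a detector \cite{YN,Bao}. In our
setting the detector moves nonlinearly and radiates back into the field.

Finally, moving a perturbation into the noise is the method of Bismut
\cite{Bismut}; see Guillin and Wang \cite{GW} for kinetic equations. Correcting
only the noisy coordinates is the idea of asymptotic coupling \cite{Hairer},
where the other coordinates are usually damped. Here they are undamped, and the
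linearity of the field equation takes the place of damping. This use of the
coupling, together with the mode-independent estimates of Lemmas~\ref{lem:vac}
and~\ref{lem:hus}, is what permits the passage to a field.

\section{Conclusion}

A weak random force on the charges is enough to make their recorded motion in
the quantized electromagnetic field classical for times of order $\hbar^{-1/2}$,
up to a logarithm. This holds for every initial state with a bounded sixth energy
moment. The field seen by the charges is a classical random field with the
Husimi law. For a sufficiently localized class of field states it is a single
classical field.

The results concern spinless extended charges, fields without self-interaction,
and a Markovian environment without friction. We have shown by example that the
noise and the squared resolution cannot both be lowered to order $\hbar$. We
have not shown that the time range is optimal, and point charges and
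self-interacting fields lie outside the argument.

\end{document}
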